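\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\header}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fit}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Least-Squares Isotonic Regression in the Plane\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fitting a function that increases in each of two variables is a basic task of order-restricted statistics. We study its standard form: given $n$ points in the plane, each with a real observation and a positive real weight, find the coordinatewise nondecreasing function of least weighted squared error. For unrestricted data, the best bounds known have been $O(n^2)$ on a grid and $O(n^2\log n)$ on arbitrary points. We give exact, deterministic, strongly polynomial algorithms that run in near-linear time.

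We prove three results.

(i) Suppose the upper sets of a partial order are described by a \emph{branching network} with $m$ gates. Then the maximum-weight upper sets for all thresholds, which determine the regression, can be computed implicitly in $O(m\log m)$ time.

(ii) On a grid with $n$ points, the regression can be computed in $O(n\log n)$ time.

(iii) On any $n$ points in the plane, it can be computed in $O(n\log^2 n)$ time. If the points occupy $r$ rows and $k$ columns, the bound is $O(n\log n\cdot\log(2rk/n))$.

The algorithms adapt the sweep by which Lowe, Svendsen, Agarwal and Arge route water on a terrain, with the regression threshold in the role of time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many quantities are known to grow with each of two covariates, although no formula for the dependence is available. Examples are the toxicity of a combination of two drugs and the probability of an event given two risk scores. Isotonic regression estimates such a quantity from monotonicity alone.

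The input is a set $P$ of $n$ points in $\mathbb{R}^2$, with an observation $y(p)\in\mathbb{R}$ and a weight $w(p)>0$ at each point. Write $p\preceq q$ if neither coordinate of $p$ exceeds the corresponding coordinate of $q$. A function $\fit:P\to\mathbb{R}$ is \emph{isotonic} if $p\preceq q$ implies $\fit(p)\le\fit(q)$. The \emph{fit} is the isotonic function that minimizes
\[
  \sum_{p\in P} w(p)\,\bigl(y(p)-\fit(p)\bigr)^2 .
\]
Coincident points can be replaced by one point that carries their total weight and their weighted mean observation, so we take the points to be distinct. There are two classical versions of the problem:
\begin{itemize}
\item \emph{Grid regression}: $P$ is a full rectangular grid, so the task is to project a matrix onto the cone of matrices with monotone rows and columns.
\item \emph{Scattered regression}: $P$ is an arbitrary point set.
\end{itemize}

With one covariate the fit is found in linear time after sorting. With two, near-linear time has been achieved only for approximate answers or for integer data of bounded size. To our knowledge, no exact subquadratic algorithm was known for unrestricted data, even on a grid. We settle this question for both versions.

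We charge unit cost for comparisons and for the four arithmetic operations. If the input consists of integers of absolute value at most $M$, our algorithms handle only rationals with $O(\log(nM))$ bits, so they are strongly polynomial. Logarithms are to base two.

\header{Related work.}
Linear orders are handled by the pool-adjacent-violators algorithm~\cite{ABERS55}, and rooted trees take $O(n\log n)$ time~\cite{PX99}. For an order given by a directed acyclic graph with $e$ edges, Hochbaum and Queyranne~\cite{HQ03} obtain $O(ne\log(n^2/e))$ time using parametric maximum flow~\cite{GGT89}. Kyng et al.~\cite{KRS15} compute approximate solutions with an interior-point method.

Algorithms for two covariates go back to Gebhardt~\cite{Geb70} and to the iterative method of Dykstra and Robertson~\cite{DR82}. The fastest exact algorithms work by partitioning. They choose a threshold $t$, find the points whose fitted value exceeds $t$, and recurse on both sides. On a grid, one such step is a linear-time dynamic program over staircases, of the kind used for two-dimensional open pits by Lerchs and Grossmann~\cite{LG65}. Spouge, Wan and Wilbur~\cite{SWW03} obtained their $O(n^2)$ algorithm in this way. Stout~\cite{Sto13} carried out the step for scattered points in $O(n\log n)$ time, which gives $O(n^2\log n)$ in total.

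For absolute error, the thresholds can be chosen among the observations, and Stout~\cite{Sto13} obtains $O(n\log n)$ time on grids and $O(n\log^2 n)$ time on scattered points. For squared error, the fitted values are means of unknown blocks, and a step may remove only one point. This is the reason for the gap between the two losses~\cite[Section~5]{Sto21}. With integer data one can bisect the range of values instead, which takes $O(n\log(nM))$ time on grids and $O(n\log n\log(nM))$ time on scattered points~\cite{Sto13,Sto21}.

Rote~\cite{Rot19} solves the univariate problem by a dynamic program whose states are piecewise-linear functions, and Fernandes~\cite{Fer26} recently proposed an extension to absolute error on grids. Eppstein~\cite{Epp18} studies optimal closed sets under arbitrary linearly varying weights. He gives near-linear algorithms for semiorders and series-parallel orders, two classes that do not contain the grids.

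\header{Our results.}
We prove three results.

\smallskip
(i) We describe the upper sets of a partial order by a \emph{branching network}, in which each gate either includes one set of elements or excludes another. As the threshold grows, each gate changes its decision at most once. For a network with $m$ gates, we find all these changes, and an implicit description of the fit, in $O(m\log m)$ time (Theorem~\ref{thm:network}).

\smallskip
(ii) A grid has a network with $n$ gates, so grid regression takes $O(n\log n)$ time (Theorem~\ref{thm:grid}).

\smallskip
(iii) A point set with $r$ rows and $k$ columns has a network with $O(n\log(2rk/n))$ gates, so scattered regression takes $O(n\log^2 n)$ time (Theorem~\ref{thm:scattered}).

\smallskip
Both running times improve the previous ones by a factor of $n/\log n$, and they equal Stout's bounds for absolute error. For polynomially bounded integer data they match the cost of bisection, so the gain is for large or real numbers. The least-squares fit is also the order-restricted maximum-likelihood estimate of binomial and Poisson means~\cite{BB72}, and the bounds carry over to those problems.

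Our starting point is the terrain-flow algorithm of Lowe, Svendsen, Agarwal and Arge~\cite{LSAA20}. Rather than simulate a flood event by event, they sweep the terrain once and carry every flow rate as a function of time. At a saddle they use the functions already computed to find the moment when one of the two depressions fills, and they apply one formula before that moment and another after it. We treat the threshold as time and the gates as saddles, so we never have to choose a threshold that splits the points evenly. Their algorithm stores its functions explicitly, which in our setting would still take quadratic time. The main new ingredient is one search tree that represents all the functions together and locates each new event in logarithmic time.

Several smaller ideas are also borrowed. Lemma~\ref{lem:threshold} is the standard basis of the partitioning algorithms, and the monotonicity in Lemma~\ref{lem:gate} is Topkis's exchange argument~\cite{Top78}. Contracting the decisions that are constant on a parameter interval is familiar from parametric flows and spanning trees~\cite{GGT89,FSE96}. It also resembles the merging of chains of tributaries in~\cite{LSAA20}. Our tree is rebalanced like a dynamic range tree~\cite{WL85}, and its links between levels are in the spirit of fractional cascading~\cite{CG86}. The network for scattered points is a data-independent counterpart of Stout's tree-assisted scan~\cite{Sto13}.

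\section{Preliminaries \& Model}
\label{sec:prelim}

Everything in this section and the next holds for an arbitrary partial order $(P,\preceq)$ with $n$ elements.

\subsection{Order Preliminaries}

\header{Upper sets and the fit.}
Let $Q\subseteq P$. A set $U\subseteq Q$ is an \emph{upper set} of $Q$ if $p\in U$, $q\in Q$ and $p\preceq q$ imply $q\in U$. \emph{Lower sets} are defined symmetrically. Unions and intersections of upper sets of $Q$ are upper sets of $Q$.

The error is strictly convex and the isotonic functions form a closed convex cone, so the fit $\fit$ exists and is unique. Put $t^-=\min y$, $t^+=\max y$ and $J=[t^-,t^+]$. Clipping an isotonic function to $J$ keeps it isotonic and does not increase its error, so $\fit$ takes its values in $J$. We assume $t^-<t^+$, since otherwise $\fit=y$.

\header{Gains.}
We call a threshold $t$ a \emph{time}. The \emph{gain} of a set $U$ at time $t$ is
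\[
  c_t(U)=\sum_{p\in U} w(p)\,\bigl(y(p)-t\bigr).
\]
This is a linear function of $t$ with slope $-w(U)$. (Throughout, a linear function may have a constant term.)

\begin{lemma}
\label{lem:threshold}
If $t$ is not a value of $\fit$, then $U^*=\{p:\fit(p)>t\}$ is the only upper set of $P$ of maximum gain at time $t$.
\end{lemma}

\begin{proof}
Let $e(U)=\sum_{p\in U}w(p)(y(p)-\fit(p))$. For an upper set $U$ and $\varepsilon>0$, the function $\fit+\varepsilon\mathbf{1}_U$ is isotonic. Its error has derivative $-2e(U)$ at $\varepsilon=0$, so $e(U)\le0$. For small $\varepsilon>0$ the function $\fit-\varepsilon\mathbf{1}_{U^*}$ is isotonic too, so $e(U^*)=0$. Now write
\[
  c_t(U)=e(U)+\sum_{p\in U}w(p)\,\bigl(\fit(p)-t\bigr).
\]
The set $U^*$ maximizes the first term among upper sets, and it is the only set that maximizes the second.
\end{proof}

\subsection{Branching Model}

\header{Networks.}
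A \emph{branching network} for $P$ consists of \emph{gates} $0,1,\dots,m$ and a set $Q_g\subseteq P$ for each gate $g$, with $Q_0=\emptyset$ and $Q_m=P$. Each gate $g\ge1$ has an \emph{$a$-arc} to a gate $a(g)<g$ and a \emph{$b$-arc} to a gate $b(g)<g$, where $Q_{a(g)},Q_{b(g)}\subseteq Q_g$. The sets
\[
  X_g=Q_g\setminus Q_{a(g)},\qquad Y_g=Q_g\setminus Q_{b(g)}
\]
must satisfy two conditions:
\begin{itemize}
\item[(N1)] $X_g$ is an upper set of $Q_g$, and $Y_g$ is a lower set of $Q_g$.
\item[(N2)] $q\preceq p$ for all $q\in Y_g$ and $p\in X_g$.
\end{itemize}
The sets $X_g$ and $Y_g$ may be empty and may intersect. Taking the $a$-arc means including $X_g$ in the upper set under construction, and taking the $b$-arc means excluding $Y_g$. The sets themselves are never stored.

\header{Gain functions.}
Let $f_g(t)$ be the maximum gain at time $t$ of an upper set of $Q_g$. Each $f_g$ is continuous and piecewise linear, and $f_0=0$. For $g\ge1$ define the \emph{label} $\lambda_g(t)=c_t(X_g)$ and the difference
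\[
  D_g=f_{a(g)}+\lambda_g-f_{b(g)} .
\]

\begin{lemma}
\label{lem:gate}
For every $g\ge1$ we have $f_g=\max\{f_{a(g)}+\lambda_g,\ f_{b(g)}\}$, and $D_g$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $\cA$ be the family of upper sets of $Q_g$ that contain $X_g$, and let $\cB$ be the family of those that miss $Y_g$. By (N2), an upper set that meets $Y_g$ contains $X_g$, so every upper set of $Q_g$ lies in $\cA\cup\cB$. By (N1), the members of $\cA$ are exactly the sets $X_g\cup U$ with $U$ an upper set of $Q_{a(g)}$, and the members of $\cB$ are exactly the upper sets of $Q_{b(g)}$. Hence $\max_\cA c_t=f_{a(g)}(t)+\lambda_g(t)$ and $\max_\cB c_t=f_{b(g)}(t)$, which proves the recurrence.

Let $t<t'$. Choose $A\in\cA$ of maximum gain at time $t'$ and $B\in\cB$ of maximum gain at time $t$. Since $A\cup B\in\cA$ and $A\cap B\in\cB$,
\begin{align*}
  \max_\cA c_t+\max_\cB c_{t'}
  &\ge c_t(A\cup B)+c_{t'}(A\cap B)\\
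  &= c_t(B)+c_{t'}(A)+(t'-t)\,w(A\setminus B)
  \ \ge\ \max_\cB c_t+\max_\cA c_{t'} .
\end{align*}
Rearranging gives $D_g(t)\ge D_g(t')$.
\end{proof}

\header{Switch times.}
The \emph{switch time} $\theta_g$ of a gate $g\ge1$ is $-\infty$ if $D_g(t^-)\le0$, and $+\infty$ if $D_g(t^+)>0$. Otherwise it is the least zero of $D_g$ in $J$. By Lemma~\ref{lem:gate}, for $t\in J$ we have $D_g(t)>0$ if and only if $t<\theta_g$, and
\begin{equation}
\label{eq:splice}
  f_g(t)=
  \begin{cases}
    f_{a(g)}(t)+\lambda_g(t) & \text{if } t\le\theta_g,\\
    f_{b(g)}(t) & \text{if } t\ge\theta_g.
  \end{cases}
\end{equation}

\header{Routes.}
The \emph{route} at time $t\in J$ is the path from gate $m$ to gate $0$ that leaves each gate $g$ by its $a$-arc if $t<\theta_g$, and by its $b$-arc otherwise. Let $U(t)$ be the union of the sets $X_g$ over the gates that the route leaves by their $a$-arcs. The sets $Q_g$ are nested along the route, so this union is disjoint. Induction along the route, using~\eqref{eq:splice} and the description of $\cA$ and $\cB$ above, shows that $U(t)$ is an upper set of $P$ of maximum gain at time $t$.

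\section{Sweeping a Network}
\label{sec:sweep}

In this section we are given the interval $J$, the arcs of a branching network, and the two coefficients of each label. We compute all switch times and then derive the fit from them. We begin with the direct form of the sweep and then remove its bottleneck.

\subsection{A Simple Algorithm}

Process the gates in the order $1,\dots,m$, and store each $f_g$ as a sorted list of linear pieces. At gate $g$, scan the lists of $f_{a(g)}$ and $f_{b(g)}$ together to find $\theta_g$. Then form $f_g$ by joining the two parts specified in~\eqref{eq:splice}. This is the analogue of processing a saddle in~\cite{LSAA20}.

By Lemma~\ref{lem:threshold}, applied to $Q_g$, each $f_g$ has at most $n+1$ pieces. The sweep therefore takes $O(mn)$ time. The lists can really be that long: if $Q_g$ has increasing observations along a chain, then $f_g$ has $|Q_g|+1$ pieces.

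However, each gate creates at most one new breakpoint and inherits all the others. We exploit this next.

\subsection{A Faster Algorithm}
\label{sec:fast}

We keep the order of the sweep and change the representation. The idea is that, on a time interval containing only $s$ switch times, the network collapses to $s$ gates. We maintain such a collapsed network for every node of a search tree over the switch times.

\header{The search tree.}
The processed gates with finite switch times are stored at the internal nodes of a binary search tree $T$, whose leaves are empty. Gates are ordered by switch time, and among equal switch times the gate with the larger index comes first. The gate stored at an internal node $u$ is its \emph{pivot}, and $t_u$ denotes the pivot's switch time.

For each node $u$, let $S_u$ be the set of gates stored in the subtree of $u$. Each node also has a closed interval $J_u$. The root has the interval $J$, and the intervals of the two children of $u$ are obtained by cutting $J_u$ at $t_u$. An interval may be a single point.

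A processed gate $g\notin S_u\cup\{0\}$ is \emph{early} for $u$ if $\theta_g=-\infty$ or if $g$ precedes the subtree of $u$ in the symmetric order of $T$. Otherwise it is \emph{late} for $u$. An early gate has $\theta_g\le\min J_u$, and a late gate has $\theta_g\ge\max J_u$.

\header{Traces.}
Fix a node $u$ and a processed gate $g$. Walk from $g$, leaving late gates by their $a$-arcs and early gates by their $b$-arcs, until a gate $z\in S_u\cup\{0\}$ is reached. Let $\lambda$ be the sum of the labels of the gates left by their $a$-arcs. The \emph{trace} of $g$ at $u$ is $\tr_u(g)=(z,\lambda)$, and $z$ is its \emph{head}. In particular, $\tr_u(g)=(g,0)$ for $g\in S_u\cup\{0\}$. Adding a linear function to a trace means adding it to the second component.

Suppose $\tr_u(g)=(z,\lambda)$. Applying~\eqref{eq:splice} at every step of the walk gives
\begin{equation}
\label{eq:value}
  f_g(t)=f_z(t)+\lambda(t)\qquad\text{for all } t\in J_u .
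\end{equation}
If $v$ is a child of $u$, then a gate that is early (late) for $u$ is also early (late) for $v$. Hence
\begin{equation}
\label{eq:compose}
  \tr_v(g)=\tr_v(z)+\lambda .
\end{equation}
Finally, for a gate $g\notin S_u\cup\{0\}$, the first step of the walk gives
\begin{equation}
\label{eq:step}
  \tr_u(g)=
  \begin{cases}
    \tr_u(a(g))+\lambda_g & \text{if $g$ is late for $u$},\\
    \tr_u(b(g)) & \text{if $g$ is early for $u$}.
  \end{cases}
\end{equation}

\header{Records.}
Each node $u$ has a list $L_u$ with one record for each gate of $S_u\cup\{0\}$, in increasing order of index. If $u$ is internal, the record of $g$ holds:
\begin{itemize}
\item[(R1)] the traces $\tr_u(a(g))$ and $\tr_u(b(g))$, unless $g=0$;
\item[(R2)] the value $f_g(t_u)$;
\item[(R3)] the trace $\tr_v(g)$ for each child $v$ of $u$.
\end{itemize}
A trace at a node $v$ is stored as two coefficients and a pointer to the record of its head in $L_v$. For every processed gate $g$ we also keep $f_g(t^-)$, $f_g(t^+)$ and the trace of $g$ at the root. Initially $T$ is a single leaf and only gate $0$ is processed.

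The records support the following operation. \emph{Given $\tr_u(g)$ at an internal node $u$, we can find $f_g(t_u)$ and the traces of $g$ at both children of $u$ in $O(1)$ time.} Indeed, we follow the pointer to the record of the head. We then use (R2) with~\eqref{eq:value}, and (R3) with~\eqref{eq:compose}.

\header{Processing a gate.}
Let $g$ be the next gate. From the stored values we compute $f_g$ and $D_g$ at $t^-$ and $t^+$. If $\theta_g$ is infinite, we obtain the trace of $g$ at the root from~\eqref{eq:step}, and we are done.

Otherwise we descend from the root. At the current node $u$ we hold $\tr_u(a(g))$ and $\tr_u(b(g))$, and we maintain the invariant
\[
  D_g(\min J_u)>0\ge D_g(\max J_u).
\]
At an internal node, the operation above yields $D_g(t_u)$ and $f_g(t_u)$. We move to the right child if $D_g(t_u)>0$ and to the left child otherwise, and we update the two traces. Since $D_g(t_u)>0$ exactly when $t_u<\theta_g$, this is the search path of $g$ in $T$, although $\theta_g$ is not yet known.

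At the leaf $u$ where the search ends, $S_u$ is empty, so both traces have head $0$. By~\eqref{eq:value}, $f_{a(g)}$ and $f_{b(g)}$ are known linear functions on $J_u$. By the invariant, $D_g$ has exactly one zero in $J_u$, and this zero is $\theta_g$. We compute it, and $f_g(\theta_g)$, in $O(1)$ time. The leaf becomes an internal node with pivot $g$ and two new leaves. Its record for gate $0$ receives the value $0$ and the traces $(0,0)$.

We now append a record for $g$ to the list of every node on the search path, including the new internal node. The fields (R1) and (R2) have already been computed. In (R3), the trace at a child whose subtree contains $g$ is $(g,0)$. The trace at any other child follows from~\eqref{eq:step}, because $g$ is late for such a child if it is a left child and early if it is a right child. The trace of $g$ at the root is $(g,0)$.

All older records remain correct. Arcs lead to smaller indices, so a walk from an older gate never meets $g$. Moreover, the insertion changes neither the interval of an existing node nor whether an older gate is early or late for it. Thus a gate is processed in time proportional to the height of $T$.

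\header{Rebalancing.}
We use the following property of weight-balanced trees~\cite{BM80,WL85}, \cite[Section~III.5.1]{Meh84}. Under $m$ insertions into an initially empty tree, rotations can keep the height $O(\log m)$, in such a way that the sizes of the subtrees at which rotations occur sum to $O(m\log m)$. Selecting the rotations takes $O(\log m)$ time per insertion. It remains to restore the records after a rotation at $u$ in $O(|S_u|)$ time.

We first show how to \emph{refresh} an internal node $u$, that is, how to recompute (R2) and (R3) from (R1). Scan $L_u$ in increasing order of index. The record of gate $0$ is trivial. When we reach a gate $g\ge1$, the heads of its two traces in (R1) have smaller indices, so their records are complete. In $O(1)$ time we therefore obtain $f_{a(g)}(t_u)$ and $f_{b(g)}(t_u)$, and with them $f_g(t_u)$. We also obtain $\tr_v(a(g))$ and $\tr_v(b(g))$ for each child $v$.

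One comparison with the pivot tells us whether $g$ belongs to $S_v$, is early for $v$, or is late for $v$. In the last two cases, \eqref{eq:step} gives $\tr_v(g)$. In the first case $\tr_v(g)=(g,0)$, and the two traces just computed are the field (R1) of $g$ at $v$. If $L_v$ exists, we find the record of $g$ in it by advancing a pointer along $L_v$. If not, we create $L_v$ during the scan, with (R1) filled in. A refresh takes $O(|S_u|)$ time.

A rotation involves two nodes and three subtrees hanging from them. The traces at a node depend only on which gates lie before, inside and after its subtree. So the records in the three subtrees remain correct. The same holds for (R1) at the upper of the two positions, whose set of gates does not change. We keep the list of the upper position in place, so that the pointers into it remain valid, and we discard the list of the lower position. We then refresh the upper node, which creates the list of the lower node, and finally refresh the lower node. This takes $O(|S_u|)$ time.

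Each gate has a record at $O(\log m)$ nodes. We have proved the following.

\begin{lemma}
\label{lem:switch}
All switch times, together with the final tree $T$ and its records, can be computed in $O(m\log m)$ time and space.
\end{lemma}

\subsection{Recovering the Fit}

Let $I_1,\dots,I_K$ be the intervals of the leaves of the final tree that have positive length, from left to right. Write $I_\ell=[s_{\ell-1},s_\ell]$, so that $t^-=s_0<s_1<\dots<s_K=t^+$. No switch time lies in the interior of $I_\ell$. Hence the route is a fixed path $\gamma_\ell$ there, and $U(t)$ is a fixed set $U_\ell$.

By Lemma~\ref{lem:threshold}, $U_\ell=\{p:\fit(p)>t\}$ for all but finitely many $t\in I_\ell$. It follows that no value of $\fit$ lies in the interior of $I_\ell$, and that $p\in U_\ell$ if and only if $\fit(p)\ge s_\ell$. Let $N_g$ be the number of routes $\gamma_\ell$ that use the $a$-arc of $g$. Each $U_\ell$ is a disjoint union of sets $X_g$, so
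\begin{equation}
\label{eq:rank}
  \fit(p)=s_{\rho(p)},\qquad\text{where}\qquad
  \rho(p)=\bigl|\{\ell:p\in U_\ell\}\bigr|=\sum_{g\,:\,p\in X_g}N_g .
\end{equation}
The routes may have quadratic total length, so we count them without listing them.

\header{Counting routes.}
Say that $\gamma_\ell$ \emph{belongs} to a node $u$ if the leaf of $I_\ell$ lies in the subtree of $u$, and let $K_u$ be the number of such routes. A route that belongs to $u$ leaves late gates by their $a$-arcs and early gates by their $b$-arcs, exactly as in the definition of traces. Its first gate in $S_u\cup\{0\}$ is therefore the head of $\tr_u(m)$. After a gate $g\in S_u$, its next gate in $S_u\cup\{0\}$ is the head of $\tr_u(a(g))$ or of $\tr_u(b(g))$, according to the arc taken. We compute $\tr_u(m)$ for all nodes $u$ from the top down, using~\eqref{eq:compose}.

For $g\in S_u$, let $\alpha_u(g)$ and $\beta_u(g)$ be the numbers of routes belonging to $u$ that use the $a$-arc and the $b$-arc of $g$. We compute these numbers from the bottom up, adding the contributions of the two children of $u$.

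To find the contribution of a child $v$, give each record of $L_u$ a counter. The counter of the head of $\tr_u(m)$ starts at $K_v$, and all others start at zero. Scan the gates of $S_u$ in decreasing order of index. When $g$ is reached, its counter will equal the number of routes belonging to $v$ that visit $g$. There are three cases:
\begin{itemize}
\item If $g\in S_v$, then $\alpha_v(g)$ of these routes take the $a$-arc and $\beta_v(g)$ take the $b$-arc.
\item If $g$ is late for $v$, they all take the $a$-arc.
\item If $g$ is early for $v$, they all take the $b$-arc.
\end{itemize}
We record the two numbers and add each to the counter of the head of the corresponding trace in (R1). Heads have smaller indices than $g$, so the claim about the counters holds by induction.

The scan takes $O(|S_u|)$ time, and all scans together take $O(m\log m)$ time. One last scan of the same kind yields every $N_g$. It runs over all gates $m,\dots,1$, with $v$ the root, an initial count of $K$ at gate $m$, and the arcs of the network in place of (R1).

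\header{Size of the numbers.}
The sets $X_g$ along a walk are disjoint, so the linear function in a trace is the gain of a subset of $P$. A finite switch time is the zero of the difference of two gains, and a value in (R2) is a gain evaluated at a switch time. For integer data bounded by $M$, all these numbers have $O(\log(nM))$ bits. The counts are integers no larger than $m+1$. Altogether, this proves the first of our results.

\begin{theorem}
\label{thm:network}
Given $J$ and a branching network for $P$ with $m$ gates and known labels, one can compute in $O(m\log m)$ time and space numbers $s_0<\dots<s_K$ and integers $N_1,\dots,N_m$ such that the fit is given by~\eqref{eq:rank}.
\end{theorem}

\section{Regression on Grids}
\label{sec:grid}

We return to points in the plane. After sorting, we replace coordinates by their ranks, so that the points lie in columns $1,\dots,k$ and rows $1,\dots,r$. The sets of our gates will be the \emph{quadrants}
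\[
  Q(i,h)=\{p\in P:\ p \text{ lies in a column} \le i \text{ and in a row} \ge h\}.
\]
Note that $Q(k,1)=P$, and that $Q(i,h)$ is empty if $i=0$ or $h>r$. The next two lemmas hold for every planar point set.

\begin{lemma}
\label{lem:rectangle}
Let $j\le i$ and $h<h'$, and let $R$ be the rectangle formed by columns $j+1,\dots,i$ and rows $h,\dots,h'-1$. Suppose that $R$ contains no point of $P$, or that $R$ is a single cell. Then
\[
  Q_g=Q(i,h),\qquad Q_{a(g)}=Q(j,h),\qquad Q_{b(g)}=Q(i,h')
\]
satisfy (N1) and (N2).
\end{lemma}

\begin{proof}
The set $X_g$ consists of the points of $Q_g$ in columns greater than $j$, and $Y_g$ consists of those in rows less than $h'$. This gives (N1).

Let $q\in Y_g$ and $p\in X_g$. If $R$ contains no point, then $q$ lies in a column at most $j$ and $p$ lies in a row at least $h'$, so $q\preceq p$. If $R$ is a single cell, then $q$ lies in the lowest row $h$ of the quadrant and $p$ lies in its last column $i$, so again $q\preceq p$.
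\end{proof}

\begin{lemma}
\label{lem:planar}
Suppose we are given a branching network for $P$ with $m$ gates, $n\le m\le n^{O(1)}$, each of which has the form in Lemma~\ref{lem:rectangle} with known $i,j,h$. Then the fit can be computed in $O(m\log n)$ time and space.
\end{lemma}

\begin{proof}
The coefficients of $\lambda_g$ are determined by the sums of $w$ and $wy$ over $X_g=Q(i,h)\setminus Q(j,h)$. We obtain the sums over all the required quadrants by sweeping the columns from left to right, keeping partial sums over the rows in a static balanced tree. This takes $O(\log n)$ time per point and per gate.

We then apply Theorem~\ref{thm:network} and evaluate~\eqref{eq:rank} by a second sweep. For each gate, we add $N_g$ at row $h$ before column $j+1$ and subtract it after column $i$. When the sweep is at the column of $p$, the sum over the rows up to and including that of $p$ equals $\rho(p)$. This sweep has the same cost as the first.
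\end{proof}

\header{The grid network.}
Suppose that all $rk$ cells are occupied. Create one gate for each cell $(i,h)$, with set $Q(i,h)$. Its $a$-arc leads to the gate of $(i-1,h)$ and its $b$-arc to the gate of $(i,h+1)$, where a cell outside the grid stands for gate $0$. The rectangle in Lemma~\ref{lem:rectangle} is a single cell.

Number the gates column by column from left to right, and from top to bottom within a column. Then all arcs lead to smaller indices, and the last gate has the set $Q(k,1)=P$. The network has $n$ gates, and Lemma~\ref{lem:planar} gives our second result.

\begin{theorem}
\label{thm:grid}
For arbitrary real observations and positive real weights on a two-dimensional grid with $n$ points, the least-squares isotonic regression can be computed exactly and deterministically in $O(n\log n)$ time and space.
\end{theorem}

\section{Regression on Scattered Points}
\label{sec:scattered}

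For scattered points, the grid of ranks may have $n^2$ cells. We obtain a much smaller network by letting one gate skip a whole empty rectangle.

\header{Blocks.}
Add empty rows at the top until the number of rows is a power of two, $\hat r<2r$. The \emph{dyadic intervals} are the sets of rows corresponding to the nodes of the complete binary tree over these $\hat r$ rows. A dyadic interval is \emph{active} in column $i$ if it contains the row of a point in column $i$. The interval of all rows is active in every column.

The \emph{blocks} of column $i$ are its active single rows, together with the inactive dyadic intervals whose parents are active. An active interval is either a block or has two children, each of which is active or a block. By induction, every active interval is a disjoint union of blocks. In particular, the blocks of a column partition the rows.

\header{The sparse network.}
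We go through the columns from left to right, and through the blocks of each column from top to bottom. Let $W=\{h,\dots,h'-1\}$ be a block of column $i$. We create two gates for it, first $g^-(i,h)$ and then $g^+(i,h)$. In what follows, $g^\pm(i,\hat r+1)$ and $g^+(0,h)$ denote gate $0$.
\begin{itemize}
\item The gate $g^-(i,h)$ has the set $Q(i-1,h)$. Let $j$ be the last column before $i$ in which $W$ is active, with $j=0$ if there is none. The $a$-arc leads to $g^+(j,h)$, and the $b$-arc leads to $g^-(i,h')$.
\item The gate $g^+(i,h)$ has the set $Q(i,h)$. The $a$-arc leads to $g^-(i,h)$, and the $b$-arc leads to $g^+(i,h')$.
\end{itemize}

Every arc leads to a gate that already exists. The gates $g^\pm(i,h')$ belong to the block just above $W$, or are gate $0$. If $j\ge1$, then $W$ is a union of blocks of column $j$, and $g^+(j,h)$ belongs to the lowest of them.

Both new gates have the form in Lemma~\ref{lem:rectangle}. For $g^-(i,h)$, the rectangle consists of the rows of $W$ and columns $j+1,\dots,i-1$. It contains no point, by the choice of $j$. For $g^+(i,h)$, the rectangle consists of the rows of $W$ in column $i$. It contains no point if $W$ is inactive, and it is a single cell otherwise. The last gate is $g^+(k,1)$, whose set is $P$. So we have a branching network for $P$.

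\header{Size of the network.}
Let $n_i\ge1$ be the number of points in column $i$. Map each active single row to itself and each inactive block to its parent. An active parent has at most one inactive child, so this is an injection from the blocks to the active intervals. At depth $d$ of the binary tree, at most $\min\{2^d,n_i\}$ intervals are active. The number of blocks of column $i$ is therefore at most
\[
  \sum_{d=0}^{\log\hat r}\min\{2^d,n_i\}\ \le\ n_i\Bigl(3+\log\frac{\hat r}{n_i}\Bigr).
\]
By concavity of the logarithm, $\sum_i n_i\log(\hat r/n_i)\le n\log(k\hat r/n)$. Each point is in a block of its own, so the number $m$ of gates satisfies
\[
  2n\ \le\ m\ \le\ 2n\Bigl(4+\log\frac{rk}{n}\Bigr).
\]

To build the network, we find the active intervals of a column by walking from the root of the binary tree to the row of each of its points. For each dyadic interval $W$ we store the last column $j$ in which it was active, and a pointer to the gate $g^+(j,\min W)$. After creating the gates of a column, we update this information for its active intervals. The construction takes $O(n\log n+m)$ time. Since $r,k\le n$, Lemma~\ref{lem:planar} applies and yields our third result.

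\begin{theorem}
\label{thm:scattered}
For arbitrary real observations and positive real weights on $n$ distinct points in the plane that occupy $r$ rows and $k$ columns, the least-squares isotonic regression can be computed exactly and deterministically in
\[
  O\Bigl(n\log n\cdot\log\frac{2rk}{n}\Bigr)=O(n\log^2 n)
\]
time and space.
\end{theorem}

In particular, the time is $O(n\log n)$ if a constant fraction of the cells is occupied, or if one covariate takes only a constant number of values.

For unsorted input that may contain coincident points, Theorem~\ref{thm:scattered} is optimal up to one logarithmic factor in the algebraic computation tree model. Give the point $(x_i,-x_i)$ the observation $i$ and weight $1$, for $i=1,\dots,n$. The fit equals the data exactly when the numbers $x_i$ are distinct, and deciding distinctness requires $\Omega(n\log n)$ operations~\cite{BO83}.

\section{Conclusion}

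We have shown that exact least-squares isotonic regression in two variables can be computed in strongly polynomial near-linear time, both on grids and on scattered points. The algorithms sweep a network once and carry the optimal gains as functions of the threshold. Each gate switches at most once, which allows all these functions to share one search tree.

Three questions remain. First, our bounds are not known to be tight. For scattered points there is a gap between $n\log n$ and $n\log^2 n$, and for grids we have no superlinear lower bound. Second, our algorithms use as much space as time, whereas partitioning needs only linear space. It would be useful to achieve both bounds together. Third, in three dimensions the boundary of an upper set is a surface rather than a path, and we know of no small branching network. A strongly polynomial near-linear algorithm for that case seems to need a different representation.

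\end{document}
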